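\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\sfv}{\mathsf{v}}

\title{The optimal exponent in the global contraction rate of Langevin dynamics with distribution-dependent forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider second-order Langevin dynamics whose force is the sum of a linear part of strength $\kappa$ and an $L$-Lipschitz part that is dissipative at distances larger than $R$. The force need not be a gradient. For every friction at which all such dynamics contract, we prove dimension-free contraction in $L^1$ Wasserstein distance at a rate of order $\exp(-LR^2/16)$, up to polynomial factors. The constant $1/16$ is optimal. Above an explicit friction we determine the exact worst-case exponent,
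\[
\Lambda_*=\frac{LR^2}{16}\,\frac{(L-\kappa)_+}{L+\kappa},
\]
which is the barrier height of a one-dimensional double well. For dynamics of McKean--Vlasov type the same exponents hold, and the interaction may be as large as the square root of the exponential factor in the rate. The proof steers one solution onto another with a control of small energy.
\end{abstract}

\section{Introduction}

This paper concerns the Langevin equation of McKean--Vlasov type on $\R^{2d}$,
\begin{equation}\label{eq:MV}
\begin{cases}
\rmd X_t=Y_t\,\rmd t,\\
\rmd Y_t=\big(ub(X_t)+u\int\tilde b(X_t,z)\,\mu_t^x(\rmd z)-\gamma Y_t\big)\rmd t+\sqrt{2\gamma u}\,\rmd B_t,
\end{cases}
\qquad \mu_t^x=\mathrm{Law}(X_t).
\end{equation}
Here $\gamma>0$ is the friction, $u>0$ the inverse mass and $B$ a standard Brownian motion. The external force is $b(x)=-Kx+g(x)$, where the eigenvalues of $K$ lie in $[\kappa,L_K]$, and $g$ is $L$-Lipschitz and dissipative at distances larger than $R$. Such a force may have many wells. We ask how fast two solutions approach each other in the worst case, over all such forces and all dimensions.

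For the overdamped equation, Eberle \cite{Eb} obtained by reflection coupling a rate of order $\exp(-LR^2/8)$ under a one-sided bound on the drift, and compared it with a double well. See \cite{Lu} for recent extensions to $L^p$ Wasserstein distances. For the second-order equation, the couplings in \cite{EGZ} and, with interaction, in \cite{GLM} use Lyapunov functions and give rates that depend on the dimension. Cheng et al.\ \cite{Ch} obtained a dimension-free rate containing the factor $\exp(-6LR^2)$ for gradient forces and one particular large friction. There $L$ is the Lipschitz constant of the whole force.

The closest work is that of Schuh \cite[Theorems 5 and 12]{Sch}. For $\gamma^2>2uL^2/\kappa$ and a small Lipschitz constant $\tilde L$ of $\tilde b$, she proves the dimension-free bound
\begin{equation}\label{eq:contr}
\W_1(\mu_t,\nu_t)\le Me^{-ct}\,\W_1(\mu_0,\nu_0).
\end{equation}
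Her constants $1/c$, $M$ and the inverse of the admissible $\tilde L$ all contain a factor $e^{\Lambda_S}$. For $R>0$,
\[
\Lambda_S=\frac{L_K+L}{4}R_1^2\ \ge\ \frac{L_K+L}{2\kappa}\,(8+LR^2),
\]
as one sees by testing the definition of her constant $R_1$ on two points with equal positions. Thus the exponent is multiplied by a condition number. Her approach was carried over to numerical schemes in \cite{SW}, and the entropy bounds in \cite{HN} inherit her rate.

Our first result is \eqref{eq:contr} with $c$ of order $e^{-\Lambda}$ and with $M$ polynomial. We may take $\Lambda=LR^2/16$ whenever $\gamma^2>uL^2/\kappa$; for smaller friction contraction can fail. We may take $\Lambda=\Lambda_*$ as soon as $\gamma$ reaches an explicit value $\gamma_*$. For $L\le\kappa$ this covers the whole friction range of \cite{Sch}, and for $L>\kappa$ we have $\gamma_*^2=(1+4\kappa/L)\,2uL^2/\kappa$. A double well shows that $\Lambda_*$ cannot be lowered. So for $\gamma\ge\gamma_*$, neither high dimension nor non-gradient forces produce a larger exponent than a one-dimensional potential does.

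Our second result extends this to \eqref{eq:MV}, for $\tilde L$ up to order $e^{-\Lambda/2}$. This is the square root of the size that a perturbation argument based on \eqref{eq:contr} alone would allow. Remark \ref{rem:open} lists what we do not settle.

The proofs do not use reflection coupling. We add a control to one of two synchronously coupled solutions and apply Girsanov's theorem. This device goes back to \cite{ATW}, and to \cite{GW} for kinetic equations; see also \cite{AC}. Gaussian comparison bounds and optimized shifts appear for first-order schemes in \cite{BSA,BFG,PL}. The last step of the linear argument is of Harris type \cite{HM}, and the use of Girsanov's theorem for McKean--Vlasov equations is standard \cite{La}. The main new ingredient is a control that has the optimal energy against every admissible second-order force.

\paragraph{Notation:} The letter $C$ denotes universal constants, which may change from line to line. We write $\Phi$ for the standard normal distribution function and $\W_1$ for the Euclidean $L^1$ Wasserstein distance. The total variation distance $d_{TV}$ takes values in $[0,1]$. All initial laws have a finite first moment.

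\paragraph{Outline of the paper:} Section \ref{sec:lin} contains the results for $\tilde b=0$ and Section \ref{sec:nonlin} the result for \eqref{eq:MV}. The coupling and its basic estimates are set up in Section \ref{sec:coupling}. Section \ref{sec:proofs} contains the proofs of the theorems.

\section{Contraction for classical Langevin dynamics}\label{sec:lin}

\subsection{Framework}

With the nonlinear equation in mind, we allow the force to depend on time:
\begin{equation}\label{eq:L}
\rmd X_t=Y_t\,\rmd t,\qquad \rmd Y_t=(ub_t(X_t)-\gamma Y_t)\,\rmd t+\sqrt{2\gamma u}\,\rmd B_t .
\end{equation}
Fix $L>0$, $R\ge0$ and a symmetric matrix $K$ with smallest eigenvalue $\kappa>0$.

\begin{assumption}\label{ass:b}
We have $b_t(x)=-Kx+g_t(x)$, where $(t,x)\mapsto g_t(x)$ is continuous, each $g_t$ is $L$-Lipschitz, and
\[
(g_t(x)-g_t(x'))\cdot(x-x')\le0\qquad\text{whenever }|x-x'|\ge R .
\]
\end{assumption}

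For time-independent forces this is the assumption of \cite{Sch}. Our condition on the friction is
\begin{equation}\label{eq:friction}
\gamma^2>uL^2/\kappa .
\end{equation}
Let $\W$ be the $L^1$ Wasserstein distance of the norm
\begin{equation}\label{eq:norm}
\|(z,w)\|^2=\tfrac12|z+2\gamma^{-1}w|^2+\tfrac12|z|^2+2u\gamma^{-2}\,z\cdot Kz .
\end{equation}
It is equivalent to $\W_1$, with constants that depend only on $\gamma$, $u$ and $L_K$. Put
\begin{equation}\label{eq:constants}
N=1+(\kappa+L)R^2,\qquad \delta=\frac{u(\kappa\gamma^2-uL^2)}{2\gamma(\gamma^2+4u\kappa)},\qquad \Lambda_*=\frac{LR^2}{16}\,\frac{(L-\kappa)_+}{L+\kappa},
\end{equation}
and
\begin{equation}\label{eq:Lambda}
\gamma_*^2=\begin{cases}\dfrac{2uL^2}{\kappa+\sqrt{\kappa^2-L^2}}&\text{if }L\le\kappa,\\[3mm] \dfrac{2uL^2}{\kappa}+8uL&\text{if }L>\kappa,\end{cases}
\qquad\qquad
\Lambda=\begin{cases}\Lambda_*&\text{if }\gamma\ge\gamma_*,\\ LR^2/16&\text{if }\gamma<\gamma_*.\end{cases}
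\end{equation}

\subsection{Idea of the coupling}

Under a synchronous coupling, large distances decrease at rate $\delta$. Suppose that two solutions at bounded distance can be merged by an extra force $h$ with $\int|h|^2\rmd t\le16\gamma u\Lambda$. Then their laws overlap by roughly $e^{-\Lambda}$, and this overlap gives the rate. The task is therefore a deterministic control problem, in which the force difference acts as an opponent.

In a double well, the cheapest way to the saddle is the time reversal of the relaxation path \cite{FW}. We build a shrinking region of phase space around this path. For $\gamma\ge\gamma_*$ and $L>\kappa$, the control designed for the double well keeps the difference of the two solutions inside this region, whatever the force is. In the remaining cases a feedback proportional to the gradient of a quadratic form in the velocity suffices.

\subsection{A global contraction result with the optimal exponent}

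\begin{theorem}\label{thm:lin}
Suppose that Assumption \ref{ass:b} and \eqref{eq:friction} hold. Let $\mu_t$ and $\nu_t$ be the laws of two solutions to \eqref{eq:L}. Then for all $t\ge0$,
\[
\W(\mu_t,\nu_t)\le Me^{-ct}\,\W(\mu_0,\nu_0),\qquad M=C\sqrt N,\qquad c=\frac{\delta\,e^{-\Lambda}}{CN^{3/2}\log(2N)},
\]
where $C$ is a universal constant and $N,\delta,\Lambda$ are given in \eqref{eq:constants} and \eqref{eq:Lambda}.
\end{theorem}

The proof is given in Section \ref{sec:prooflin}. Neither $M$ nor $c$ depends on $d$ or $L_K$.

\subsection{Optimality}

\begin{theorem}\label{thm:opt}
Fix $\kappa,L,\gamma,u>0$. In each of the following situations there are a time-independent force satisfying Assumption \ref{ass:b} with $K=\kappa\,\mathrm{Id}$, and initial laws $\mu_0\ne\nu_0$, with the stated property.
\begin{enumerate}
\item[(i)] Let $L>\kappa$, let $R$ be sufficiently large, and let $d=1$. Then
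\[
\W_1(\mu_t,\nu_t)\ge\tfrac12\W_1(\mu_0,\nu_0)\qquad\text{for all }t\le \frac{e^{\Lambda_*}}{8\sqrt{u(L+\kappa)}} .
\]
\item[(ii)] Let $L\le\kappa$ and $\gamma<\gamma_*$, let $R$ be sufficiently large, and let $d=2$. Then $\W_1(\mu_t,\nu_t)\ge a\W_1(\mu_0,\nu_0)$ at time $t=e^{aR^2}$, where $a>0$ does not depend on $R$.
\item[(iii)] Let \eqref{eq:friction} fail, and let $d=2$. Then $\W_1(\mu_t,\nu_t)$ does not tend to zero.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:proofopt}.

\begin{remark}
By (i), every bound \eqref{eq:contr} that is valid for all admissible forces satisfies, for large $R$,
\[
c\le8\sqrt{u(L+\kappa)}\,\log(2M)\,e^{-\Lambda_*}.
\]
Hence for $\gamma\ge\gamma_*$ the worst-case time needed to halve the distance is $\exp(\Lambda_*+O(\log R))$ as $R\to\infty$, the other parameters being fixed. Letting $\kappa/L\to0$ shows that $1/16$ cannot be replaced by a smaller constant. By (ii), $\gamma_*$ is sharp for $L\le\kappa$: the exponent is zero for $\gamma\ge\gamma_*$ and positive for $\gamma<\gamma_*$. In particular, the formula $\Lambda_*$ is false in part of the range \eqref{eq:friction}.
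\end{remark}

\section{Contraction for Langevin dynamics of McKean--Vlasov type}\label{sec:nonlin}

\begin{assumption}\label{ass:tb}
For every $z\in\R^d$, the force $b+\tilde b(\cdot,z)$ satisfies Assumption \ref{ass:b} with the same $K$, $L$ and $R$. Moreover, $|\tilde b(x,z)-\tilde b(x,z')|\le\tilde L|z-z'|$ for all $x,z,z'$.
\end{assumption}

The total force is then Lipschitz, so \eqref{eq:MV} is well posed by the usual Picard iteration.

\begin{theorem}\label{thm:nonlin}
There is a universal constant $C$ with the following property. Suppose that Assumption \ref{ass:tb} and \eqref{eq:friction} hold, and that
\begin{equation}\label{eq:small}
u\tilde L\le\frac{\delta\sqrt{\gamma^2+4u\kappa}}{CN^{3/2}}\;e^{-\Lambda/2}.
\end{equation}
Then the laws $\mu_t,\nu_t$ of any two solutions to \eqref{eq:MV} satisfy
\[
\W(\mu_t,\nu_t)\le C\sqrt N\,e^{-\bar ct}\,\W(\mu_0,\nu_0),\qquad \bar c=\frac{\delta\,e^{-\Lambda}}{CN^2}.
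\]
In particular, \eqref{eq:MV} has exactly one invariant law with finite first moment, and every solution converges to it at rate $\bar c$.
\end{theorem}

The proof is given in Section \ref{sec:proofnonlin}.

\begin{remark}
In the setting of \cite{Sch}, $b$ satisfies Assumption \ref{ass:b} with data $(K,L_g,R)$, and $\tilde b$ is $\tilde L$-Lipschitz in both variables with $\tilde L<\kappa$. Adding and subtracting $\tilde Lx$ shows that Assumption \ref{ass:tb} holds with data $(K-\tilde L\,\mathrm{Id},L_g+2\tilde L,R)$. This changes $\Lambda_*$ and $LR^2/16$ by $O(\tilde LR^2)$, which is bounded under \eqref{eq:small}.
\end{remark}

\begin{remark}\label{rem:open}
We do not determine the exact exponent for $uL^2/\kappa<\gamma^2<\gamma_*^2$; there we only locate it between $\Lambda_*$ and $LR^2/16$. We do not claim that the powers of $N$, or the exponent $\Lambda/2$ in \eqref{eq:small}, are optimal. Unlike \cite{Sch}, we prove contraction only with a prefactor, and we do not treat propagation of chaos.
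\end{remark}

\section{Norm and coupling}\label{sec:coupling}

\subsection{Scaling}

The process $\big(\frac{\gamma}{2\sqrt u}X_{2t/\gamma},\frac1{\sqrt u}Y_{2t/\gamma}\big)$ solves an equation of the same form with $\gamma=2$ and $u=1$. Under this change, $K$, $L$ and $\tilde L$ are multiplied by $4u/\gamma^2$, while $R$ and the norm \eqref{eq:norm} are multiplied by $\gamma/(2\sqrt u)$. The rate $\delta$ is multiplied by $2/\gamma$, and $N$, $\Lambda$ and \eqref{eq:small} are unchanged. We therefore assume $\gamma=2$ and $u=1$, except in the proof of Theorem \ref{thm:opt}(i) and (iii). Condition \eqref{eq:friction} becomes $L^2<4\kappa$, which implies $L<1+\kappa$. We set
\begin{equation}\label{eq:param}
\delta=\frac{4\kappa-L^2}{16(1+\kappa)},\qquad \ell=\frac{L}{2(1+\kappa)},\qquad \lambda=\frac{\kappa+L}{1+\kappa},\qquad D_1=2\sqrt{N/\lambda}.
\end{equation}
Then $0<\ell<1/2$, $\max(4\delta,2\ell)\le\lambda\le2$ and $4\delta\le\kappa$.

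\subsection{The controlled coupling}

Let $(X',Y')$ solve \eqref{eq:L}. Let $(X,Y)$ solve the same equation with the same Brownian motion and an additional adapted term $h_t\,\rmd t$ in the velocity. We call $h$ the \emph{control} and $\int|h_t|^2\rmd t$ its \emph{energy}. Write
\[
Z=X-X',\quad Q=Z+Y-Y',\quad G=g_t(X)-g_t(X'),\quad r=|Z|,\quad s=\|(Z,Y-Y')\| .
\]
The noise cancels in the difference, and
\[
\dot Z=Q-Z,\qquad \dot Q=Z-Q-KZ+G+h .
\]
For $\beta>0$, put $q^2=|Q|^2+Z\cdot(K-\kappa)Z+\beta r^2$. Differentiation gives
\begin{equation}\label{eq:q}
\tfrac12\tfrac{\rmd}{\rmd t}q^2=-q^2+Q\cdot(kZ+G+h),\qquad k=1+\beta-\kappa .
\end{equation}
For $\beta=1+\kappa$ we have $q^2=2s^2$ and $k=2$. In particular, $|Q|^2+(1+\kappa)r^2\le2s^2$.

\begin{lemma}\label{lem:girs}
Fix two starting points. Suppose that some control has energy at most $E$ on $[0,T]$ and achieves $s_T=0$, both almost surely. Then the laws at time $T$ of the uncontrolled solutions from these points have total variation distance at most $2\Phi(\sqrt E/4)-1$.
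\end{lemma}

\begin{proof}
Let $\mathcal Z=\exp(-\frac12\int_0^Th\cdot\rmd B-\frac18\int_0^T|h|^2\rmd t)$. By Girsanov's theorem, $(X,Y)$ is an uncontrolled solution under $\mathcal Z\,\Prob$. Since $(X_T,Y_T)=(X_T',Y_T')$, the distance is at most $\E(1-\mathcal Z)_+$. By a time change, $\mathcal Z=\exp(\tilde B_\tau-\tau/2)$ for a real Brownian motion $\tilde B$ and a stopping time $\tau\le E/4$. The function $x\mapsto(1-x)_+$ is convex, so optional stopping gives
\[
\E(1-\mathcal Z)_+\le\E\big(1-\exp(\tilde B_{E/4}-E/8)\big)_+=2\Phi(\sqrt E/4)-1 .\qedhere
\]
\end{proof}

\subsection{Estimates for the difference process}

Lipschitz continuity lets us use the dissipativity also at distances below $R$.

\begin{lemma}\label{lem:G}
We have $Z\cdot G\le Lr\min\{r,(R-r)_+\}$. Moreover, for every $k>L$,
\[
|kZ+G|\le kr+\min\Big\{Lr,\ \max\Big(L(R-r),\frac{L^2r}{k-L}\Big)\Big\}.
\]
\end{lemma}

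\begin{proof}
We may assume $r>0$. The bounds involving $Lr$ follow from $|G|\le Lr$. Let $e$ be a unit vector and $R'\ge R$. Since $(g_t(X'+R'e)-g_t(X'))\cdot e\le0$, we have
\begin{equation}\label{eq:ext}
G\cdot e\le(g_t(X)-g_t(X'+R'e))\cdot e\le L|R'e-Z| .
\end{equation}
The choice $e=Z/r$ and $R'=\max(R,r)$ gives the first claim.

For the second claim take $R'=\max(R,kr/(k-L))$, so that $R'-r\ge LR'/k$. With $a=r-Z\cdot e\ge0$,
\[
|R'e-Z|=\sqrt{(R'-r)^2+2R'a}\le R'-r+\frac{R'a}{R'-r}\le R'-r+\frac{ka}{L}.
\]
By \eqref{eq:ext}, $(kZ+G)\cdot e\le kr+L(R'-r)$ for every unit vector $e$, which is the claim.
\end{proof}

Let $A=\sqrt{1+\kappa}\,R$. Define $\alpha\in(1,\sqrt2)$ by $2\ell=\alpha+1-2/\alpha$, and put $D=A\sqrt{(1+\alpha)/2}$. Note that $D\le D_1$. For $s>0$ and $\rho\ge0$ let
\[
\theta(s)=\ell\min\Big\{1,\frac{(D-s)_+}{\alpha s}\Big\},\qquad \omega(\rho)^2=\rho^2+2\ell\rho\min\{\rho,(A-\rho)_+\}.
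\]
The graph of $s\theta(s)$ is a triangle with base $D$ and height $\ell D/(1+\alpha)$. Hence
\begin{equation}\label{eq:area}
\int_0^\infty s\theta(s)\,\rmd s=\frac{\ell A^2}{4}=\frac{LR^2}{8}.
\end{equation}

\begin{lemma}\label{lem:scalar}
If $p,\rho\ge0$, $s>0$ and $p^2+\rho^2\le2s^2$, then $p\,\omega(\rho)\le s^2+\theta(s)p^2$.
\end{lemma}

\begin{proof}
We may assume $p\omega=s^2+\vartheta p^2$ with $p,\vartheta>0$, and must show $\vartheta\le\theta(s)$. Necessarily $\rho<A$, since otherwise $p\omega=p\rho\le s^2$. From $p\omega\le p\rho\sqrt{1+2\ell}\le s^2+\ell p^2$ we get $\vartheta\le\ell$.

Next, put $m=\ell D/((1+\alpha)s)$ and $j=1-2\ell+(1+\alpha)m>0$. Since $2A\rho\le D\rho^2/s+A^2s/D$,
\[
\Big(\frac{s^2}{p}+\vartheta p\Big)^2=\omega^2\le(1-2\ell)\rho^2+2\ell A\rho\le j\rho^2+2ms^2\le j(2s^2-p^2)+2ms^2 .
\]
Now $s^4/p^2+(\vartheta^2+j)p^2\ge2s^2\sqrt{\vartheta^2+j}$. It follows that $\sqrt{\vartheta^2+j}\le J-\vartheta$, where $J=j+m=1-2\ell+(2+\alpha)m$. Squaring gives
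\[
2\vartheta\le J-j/J=J-1+m/J .
\]
The number $J$ is a convex combination of $1$ and $(2+\alpha)m/(2\ell)$ with weights $1-2\ell$ and $2\ell$. By convexity of $1/x$, we get $m/J\le(1-2\ell)m+4\ell^2/(2+\alpha)$. Hence
\[
2\vartheta\le(3+\alpha-2\ell)\,m-2\ell\Big(1-\frac{2\ell}{2+\alpha}\Big).
\]
By the definition of $\alpha$, we have $3+\alpha-2\ell=2(1+\alpha)/\alpha$ and $1-2\ell/(2+\alpha)=1/\alpha$. So $\vartheta\le\ell(D-s)/(\alpha s)$.
\end{proof}

\begin{lemma}\label{lem:master}
Under Assumption \ref{ass:b} and \eqref{eq:friction},
\begin{equation}\label{eq:master}
\tfrac{\rmd}{\rmd t}s^2\le-2\delta s^2+2\theta(s)|Q|^2+Q\cdot h .
\end{equation}
In particular, for $h=0$,
\begin{equation}\label{eq:sync}
s_t\le\max(D_1,e^{-\delta t}s_0)\qquad\text{and}\qquad s_t\le e^{\lambda t}s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\sqrt{1+\kappa}\,r$. By Lemma \ref{lem:G} and $\omega(\rho)^2\le2\rho^2$,
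\[
|Z+G/2|^2\le(1+L^2/4)r^2+Lr\min\{r,(R-r)_+\}=\omega(\rho)^2-4\delta\rho^2\le(1-\delta)^2\omega(\rho)^2 .
\]
Now use \eqref{eq:q} with $\beta=1+\kappa$, and Lemma \ref{lem:scalar} with $p=|Q|$:
\[
\tfrac{\rmd}{\rmd t}s^2\le-2s^2+2(1-\delta)\big(s^2+\theta(s)|Q|^2\big)+Q\cdot h .
\]
This gives \eqref{eq:master}. The bounds \eqref{eq:sync} follow because $\theta=0$ on $[D_1,\infty)$ and $2\theta|Q|^2\le4\ell s^2\le2\lambda s^2$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:lin}}\label{sec:prooflin}

We first construct controls for small and for bounded distances. All estimates are uniform in the starting time.

\begin{lemma}\label{lem:small}
There is a control with energy at most $C\lambda s_0^2$ that achieves $s_{1/\lambda}=0$.
\end{lemma}

\begin{proof}
Let $z$ solve $\ddot z+2\dot z+Kz=0$ with the same initial position and velocity as $Z$. By \eqref{eq:q} with $G=h=0$, the norm $\|(z,\dot z)\|$ does not increase. Thus $|z+\dot z|^2+(1+\kappa)|z|^2\le2s_0^2$. Let $\chi(t)=1-3t^2+2t^3$ and prescribe $Z_t=\chi(\lambda t)z(t)$ on $[0,1/\lambda]$. This path has the right initial data, ends at rest at $0$, and is produced by the adapted control
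\[
h=\lambda^2\chi''(\lambda t)\,z+2\lambda\chi'(\lambda t)\,(z+\dot z)-G .
\]
Since $L\sqrt{1+\kappa}\le L+2\kappa$, we have $L/\sqrt{1+\kappa}\le2\lambda$, and so $|G|\le L|z|\le C\lambda s_0$. As $\lambda\le2$, we obtain $|h|\le C\lambda s_0$.
\end{proof}

\begin{lemma}\label{lem:steer}
Let $s_0\le4D_1$. There is a control with energy at most $32\Lambda+4$ that achieves $s\le2\lambda^{-1/2}$ at a deterministic time not exceeding $C\delta^{-1}N\log(2N)$.
\end{lemma}

\begin{proof}
In each case the control is a Lipschitz function of $(Z,Q)$, so the controlled equation is well posed. Recall that $4D_1=8\sqrt{N/\lambda}$.

\emph{Case 1: $\gamma<\gamma_*$.} Take $h=-4\theta(s)Q$. By \eqref{eq:master},
\[
\tfrac{\rmd}{\rmd t}s^2\le-2\delta s^2-2\theta(s)|Q|^2 .
\]
So $s\le\lambda^{-1/2}$ at time $\delta^{-1}\log(8\sqrt N)$. Moreover $|h|^2\le-16\,s\theta(s)\dot s$. By \eqref{eq:area}, the energy is at most $2LR^2=32\Lambda$.

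\emph{Case 2: $\gamma\ge\gamma_*$ and $L\le\kappa$.} In the present units, $\gamma\ge\gamma_*$ means that $\kappa\le2$ or $L^2\le4(\kappa-1)$. Take $\beta=\max(1,\kappa-1)$. Then $k=(2-\kappa)_+$ and $k+L\le2\sqrt\beta$. Also $2s^2-q^2=\min(\kappa,2)r^2\le\frac43s^2$, so $\frac23s^2\le q^2\le2s^2$.

Let $h=-\eta Q$ with $\eta=(4D_1)^{-2}\le1$. By \eqref{eq:q},
\[
\tfrac12\tfrac{\rmd}{\rmd t}q^2\le-(|Q|-\sqrt\beta\,r)^2-Z\cdot(K-\kappa)Z-\eta|Q|^2 .
\]
The right side is at most $-\eta|Q|^2$, so the energy is at most $\eta q_0^2/2\le1$. It is also at most $-\eta q^2/3$, because $\beta r^2\le2|Q|^2+2(|Q|-\sqrt\beta r)^2$. Hence $s\le2\lambda^{-1/2}$ at time $3\eta^{-1}\log(8\sqrt N)$, and $\eta^{-1}\le16N/\delta$.

\emph{Case 3: $\gamma\ge\gamma_*$ and $L>\kappa$.} Now $L^2/\kappa+4L\le2$, so $\kappa<L\le2/5$. Take $\beta=1-2L$. Then $k-L=2-3L-\kappa\ge2\beta\ge L^2/\kappa$, and Lemma \ref{lem:G} gives
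\begin{equation}\label{eq:F0}
|kZ+G|\le(1+\beta)r+F_0(r),\qquad F_0(r)=\min\big\{(L-\kappa)r,\ (LR-(L+\kappa)r)_+\big\}.
\end{equation}
The function $(1+\beta)r+F_0(r)$ has slope at least $k-L\ge2\beta$, and $\int_0^\infty F_0=4\Lambda_*$.

\emph{The reference path.} Put $r_0=\lambda^{-1/2}$, $r_1=8D_1$, $\eta=\min(\kappa,r_1^{-2})$ and $F(r)=F_0(r)+\eta r$. Then $\eta r\le F(r)\le Lr$ and $\eta^{-1}\le64N/\delta$. Let $\varrho$ solve
\[
\ddot\varrho+2\dot\varrho=F(\varrho),\qquad\varrho(0)=r_0,\qquad\dot\varrho(0)=\eta r_0/3 .
\]
The ratio $v=\dot\varrho/\varrho$ satisfies $\dot v=F(\varrho)/\varrho-2v-v^2$, so it stays in $[\eta/3,L/2]$. Hence $\varrho$ reaches $r_1$ at a time $T_1\le3\eta^{-1}\log(16\sqrt N)$. Multiply the equation by $\dot\varrho$ and use $\dot\varrho(0)^2/2\le\int_0^{r_0}F$. This gives
\begin{equation}\label{eq:action}
2\int_0^{T_1}\dot\varrho^2\,\rmd t\le\int_0^{r_1}F\le4\Lambda_*+\tfrac12 .
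\end{equation}
We now reverse time. With $\varrho$, $\dot\varrho$ and $v$ evaluated at $T_1-t$, define
\[
\bar r=\varrho,\qquad\bar p=(1-v)\bar r,\qquad\bar q^2=\bar p^2+\beta\bar r^2,\qquad\bar h=4\dot\varrho=4v\bar r .
\]
Then $\dot{\bar r}=\bar p-\bar r$ and $\dot{\bar p}=\bar r-\bar p+F(\bar r)-\bar h$. Therefore
\begin{equation}\label{eq:qbar}
\tfrac12\tfrac{\rmd}{\rmd t}\bar q^2=-\bar q^2+\bar pH,\qquad H=\Omega-\bar h,\qquad\Omega=(1+\beta)\bar r+F(\bar r).
\end{equation}
Since $\bar h\le\frac45\bar r$ and $\Omega\ge\frac65\bar r$, and since $\Omega\le2\bar r$, we have
\begin{equation}\label{eq:H}
H\ge\Omega/3>0\qquad\text{and}\qquad\bar rH\le(2-4v)\bar r^2\le2\bar p^2 .
\end{equation}

\emph{The control.} Let $h=-\bar h\,Q/\max(|Q|,\bar p/3)$. By \eqref{eq:action}, its energy is at most $32\Lambda_*+4$. We claim that $q<\bar q$ and $r\le\bar r$ on $[0,T_1]$. This holds at time $0$, because $q,r\le\sqrt2s_0<\frac45r_1\le\bar p$.

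As long as $q\le\bar q$, the inequality $r\le\bar r$ persists. Indeed, $r>\bar r$ would force $|Q|\le\bar p$, and then $\dot r\le|Q|-r\le\dot{\bar r}$.

Suppose now that there is a first time at which $q=\bar q$. At this time $x=\bar r-r\ge0$. By \eqref{eq:F0}, the slope bound and $F>F_0$,
\[
|kZ+G|<\Omega-2\beta x .
\]
Moreover,
\[
|Q|\le\sqrt{\bar p^2+\beta(\bar r^2-r^2)}\le\bar p+\beta\bar rx/\bar p .
\]
If $|Q|\le\bar p/3$, then $Q\cdot(kZ+G+h)<\bar p\,\Omega/3\le\bar pH$. If $|Q|>\bar p/3$, then $Q\cdot(kZ+G+h)<|Q|(H-2\beta x)$. The last expression is either nonpositive or at most
\[
(\bar p+\beta\bar rx/\bar p)(H-2\beta x)\le\bar pH+\beta x\,(\bar rH/\bar p-2\bar p)\le\bar pH,
\]
by \eqref{eq:H}. In all cases, \eqref{eq:q} and \eqref{eq:qbar} give $\frac{\rmd}{\rmd t}(q^2-\bar q^2)<0$. This is impossible at a first time of contact, so the claim holds.

At time $T_1$ we conclude that $2s^2=q^2+(\kappa+2L)r^2\le4r_0^2$.
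\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $T=C\delta^{-1}N\log(2N)$ with $C$ large. In particular $T\ge1/\lambda$ and $e^{-\delta T}\le1/4$. Take two points at distance at most $4D_1$. Apply the control of Lemma \ref{lem:steer}, then that of Lemma \ref{lem:small}, and then no control. The two solutions agree at time $T$, and the energy is at most $32\Lambda+C$. We have $\Lambda\le N$ and $\Phi(-x)\ge e^{-x^2/2}/(C(1+x))$ for $x\ge0$. So Lemma \ref{lem:girs} shows that the two laws at time $T$ have total variation distance at most $1-\varepsilon$, where
\[
\varepsilon=\frac{e^{-\Lambda}}{C\sqrt N}\le\frac12 .
\]

Write $\sfw_t=\W(\mu_t,\nu_t)$ and $\sfv_t=d_{TV}(\mu_t,\nu_t)$. By Kantorovich duality, $\sfw_t$ depends only on $\mu_t-\nu_t$. Hence there is an optimal coupling of $\mu_t$ and $\nu_t$ under which the two points differ with probability exactly $\sfv_t$. Starting from this coupling, \eqref{eq:sync} and Markov's inequality give
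\[
\sfw_{t+t'}\le D_1\sfv_t+e^{-\delta t'}\sfw_t\quad(t'\ge0),\qquad\quad\sfv_{t+T}\le(1-\varepsilon)\sfv_t+\varepsilon\,\frac{\sfw_t}{4D_1}.
\]
For $\mathsf n_t=\max(\sfv_t,\sfw_t/(2D_1))$ this yields
\[
\mathsf n_{t+T}\le(1-\varepsilon/2)\,\mathsf n_t\qquad\text{and}\qquad\sfw_{t+t'}\le3D_1\mathsf n_t .
\]

By Lemmas \ref{lem:girs} and \ref{lem:small}, $\sfv_{1/\lambda}\le C\sqrt\lambda\,\sfw_0$. By \eqref{eq:sync}, $\sfw_t\le e\,\sfw_0$ for $t\le1/\lambda$. Thus $\mathsf n_{1/\lambda}\le C\sqrt\lambda\,\sfw_0$. For $t=1/\lambda+jT+t'$ with $j\in\mathbb N_0$ and $0\le t'<T$, we obtain
\[
\sfw_t\le CD_1\sqrt\lambda\,e^{-\varepsilon j/2}\,\sfw_0\le C\sqrt N\,e^{-\varepsilon t/(2T)}\,\sfw_0 .
\]
Together with the bound for $t\le1/\lambda$, this is the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}\label{sec:proofopt}

\begin{proof}[Proof of (i)]
Let $\Pi$ be the projection of $\R$ onto $[-R/2,R/2]$, and let $g(x)=L(\Pi(2x)-x)$. Then $g$ is $L$-Lipschitz, and $g(x)-g(x')\le L(R-(x-x'))\le0$ for $x-x'\ge R$. Write $b=-V'$. The potential $V$ is even, its minima are $\pm x_*$ with $x_*=LR/(2(L+\kappa))$, and $V(0)-V(x_*)=\Lambda_*$.

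Let $(X_t,Y_t)$ be the stationary solution, with law proportional to $\exp(-V(x)-y^2/(2u))$. Since $V'$ is $(L+\kappa)$-Lipschitz, the density of $X_0$ at $0$ is at most $\sqrt{(L+\kappa)/(2\pi)}\,e^{-\Lambda_*}$. Let $\chi_a$ rise linearly from $0$ to $1$ on $[-a,a]$ and be constant elsewhere. By stationarity,
\[
\E|\chi_a(X_t)-\chi_a(X_0)|\le t\,\E|Y_0|\;\Prob(|X_0|\le a)/(2a).
\]
Let $a\to0$. For the times $t$ in the statement we get
\[
\Prob(X_0X_t<0)\le t\sqrt{u(L+\kappa)}\,e^{-\Lambda_*}/\pi\le1/25 .
\]

Let $\mu_0$ and $\nu_0$ be the stationary law conditioned on $x>0$ and on $x<0$, respectively. Reflecting the position gives $\W_1(\mu_0,\nu_0)\le2\E|X_0|$. On the other hand, the test function $x$ and the Cauchy--Schwarz inequality give
\[
\W_1(\mu_t,\nu_t)\ge2\E[\mathrm{sgn}(X_0)X_t]\ge2\E|X_0|-\tfrac45(\E X_0^2)^{1/2}.
\]
By Laplace's method, $|X_0|/x_*\to1$ in $L^2$ as $R\to\infty$. So the right side is at least $\E|X_0|$ for large $R$.
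\end{proof}

\begin{proof}[Proof of (ii)]
In the units $\gamma=2$, $u=1$, the hypothesis gives $\kappa>2$ and $L>2\sqrt{\kappa-1}$. Identify $\R^2$ with $\mathbb C$, and put $\omega_0=\sqrt{\kappa-2}$ and $m_0=2+2i\omega_0$. Then $|m_0|=2\sqrt{\kappa-1}<L$. For small $\epsilon\in(0,1)$ there is a smooth function $m:\R\to\mathbb C$ with
\[
|m|+|m'|\le L,\qquad m(0)=m_0,\qquad m'(0)=-\epsilon m_0,\qquad m=-1\text{ outside a compact set}.
\]
The map $g_1(x)=m(\log|x|)\,x$ is $L$-Lipschitz. As $g_1(x)+x$ is bounded, $g_1$ is dissipative at all distances larger than some $R_0>0$.

The noiseless equation $\ddot x+2\dot x+\kappa x=g_1(x)$ has the asymptotically stable equilibrium $0$ and the periodic solution $e^{i\omega_0t}$. Substituting $x=e^{i\omega_0t}(1+\xi)$ and linearizing gives $\ddot\xi+m_0\dot\xi+\epsilon m_0\,\mathrm{Re}\,\xi=0$. The characteristic polynomial of this real system is
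\[
\zeta\big(\zeta^3+4\zeta^2+(|m_0|^2+2\epsilon)\zeta+\epsilon|m_0|^2\big).
\]
By the Routh--Hurwitz criterion, the roots of the cubic factor have negative real parts. Hence the periodic orbit is asymptotically stable as well. Choose disjoint compact neighbourhoods $U_1,U_2$ of the two attractors in phase space, and $t_1>0$, such that the flow maps $U_i$ into the interior of $U_i$ at all times in $[t_1,2t_1]$.

Now let $\varsigma=R/R_0$ and $g(x)=\varsigma g_1(x/\varsigma)$. This force satisfies Assumption \ref{ass:b}. The process $(X,Y)/\varsigma$ solves the equation with force $g_1$ and noise $2\,\rmd B/\varsigma$. Consider one step of duration in $[t_1,2t_1]$, started in $U_i$. By Gronwall's inequality and the Gaussian tail of $\sup_{t\le2t_1}|B_t|$, the step ends outside $U_i$ with probability at most $e^{-2aR^2}$, for some $a>0$ and all large $R$.

Split $[0,e^{aR^2}]$ into such steps. For large $R$, a solution started in $\varsigma U_i$ lies in $\varsigma U_i$ at the final time with probability at least $3/4$. Start one solution at a point of $\varsigma U_1$ and the other at a point of $\varsigma U_2$. Their final laws are at distance at least $\varsigma\,\mathrm{dist}(U_1,U_2)/2$, while the initial distance is at most $\varsigma\,\mathrm{diam}(U_1\cup U_2)$. Decreasing $a$ if necessary completes the proof.
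\end{proof}

\begin{proof}[Proof of (iii)]
On $\mathbb C$ take $g(x)=i\gamma\sqrt{\kappa/u}\,x$. This map is $L$-Lipschitz, and $(g(x)-g(x'))\cdot(x-x')=0$. The mean positions of any two solutions differ by a solution of $\ddot z+\gamma\dot z=ub(z)$. One such solution is $z=e^{i\sqrt{u\kappa}\,t}$, which does not decay.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nonlin}}\label{sec:proofnonlin}

The gain of a square root comes from the next lemma. It shows that the effect of a perturbation of the force grows like the square root of its duration, with a constant that is only polynomial in $N$.

\begin{lemma}\label{lem:pert}
Let $b^0$ and $b^1$ satisfy Assumption \ref{ass:b} with the same $K,L,R$, let \eqref{eq:friction} hold, and suppose that $\sup_x|b_t^1(x)-b_t^0(x)|\le\Delta(t)$. Then solutions with these forces and the same initial law satisfy
\[
\W(\mu_t^0,\mu_t^1)\le\frac\sigma2\Big(\int_0^t\Delta^2\Big)^{1/2},\qquad\sigma=D_1+\delta^{-1/2}\le C\sqrt{N/\delta}.
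\]
\end{lemma}

\begin{proof}
By convexity of $\W$ we may assume that the initial point is deterministic. Let $f$ be $1$-Lipschitz for $\|\cdot\|$. For a force satisfying Assumption \ref{ass:b}, the variable $\mathsf F(B)=f(X_t,Y_t)$ is a continuous function of the Brownian path. Shifting the path by a function $\psi$ with $\psi(0)=0$ and $\dot\psi\in L^2$ amounts to using the control $h=2\dot\psi$. By \eqref{eq:master}, $\dot s\le-\delta s+|h|/\sqrt2$ whenever $s>D_1$. The Cauchy--Schwarz inequality then gives
\[
|\mathsf F(B+\psi)-\mathsf F(B)|\le D_1+\delta^{-1/2}\|\dot\psi\|_{L^2}.
\]
Borell's inequality \cite{Bo} states that, for a Borel set of Wiener measure at least $1/2$, its enlargement by $\{\psi:\|\dot\psi\|_{L^2}\le a\}$ has measure at least $\Phi(a)$. For a median $\mathsf m$ of $\mathsf F$ it yields
\[
\Prob\big(|\mathsf F-\mathsf m|>D_1+a\delta^{-1/2}\big)\le2\Phi(-a)\qquad(a\ge0).
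\]
So $\mathsf F$ has standard deviation at most $\sigma$.

The forces $b^0+\frac jn(b^1-b^0)$, $j=0,\dots,n$, all satisfy Assumption \ref{ass:b}. The Girsanov density $\mathcal Z$ between two consecutive ones has $\E\mathcal Z=1$ and $\E\mathcal Z^2\le\exp(\int_0^t\Delta^2/(4n^2))$. The corresponding expectations of $f$ differ by $|\E[(\mathcal Z-1)\mathsf F]|\le\sigma(\E\mathcal Z^2-1)^{1/2}$. Sum over $j$, let $n\to\infty$, and take the supremum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
Write $\sfw_t=\W(\mu_t,\nu_t)$, which is locally bounded. The two solutions solve \eqref{eq:L} with the forces
\[
b+\int\tilde b(\cdot,z)\,\mu_t^x(\rmd z)\qquad\text{and}\qquad b+\int\tilde b(\cdot,z)\,\nu_t^x(\rmd z).
\]
Both satisfy Assumption \ref{ass:b}, which is preserved under averaging. They differ by at most $\tilde L\W_1(\mu_t^x,\nu_t^x)\le\tilde L\sqrt{2/(1+\kappa)}\,\sfw_t$.

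Let $M$ and $c$ be as in Theorem \ref{thm:lin}, and put $\tau=c^{-1}\log(8M)$. Then $\tau\le C\delta^{-1}N^2e^\Lambda$. If the constant in \eqref{eq:small} is large enough, it follows that
\[
\sigma\tilde L\sqrt{\tau/(1+\kappa)}\le1/8 .
\]
Let $t'\le t\le t'+\tau$. Compare both solutions with the solution that starts from $\nu_{t'}$ at time $t'$ and is driven by the first force. Theorem \ref{thm:lin} and Lemma \ref{lem:pert} give
\[
\sfw_t\le Me^{-c(t-t')}\sfw_{t'}+\tfrac18\sup_{[t',t]}\sfw .
\]
Put $S_t=\sup_{t'\le t}2^{t'/\tau}\sfw_{t'}$. For $t\le\tau$, the choice $t'=0$ gives $2^{t/\tau}\sfw_t\le2M\sfw_0+S_t/4$. For $t>\tau$, the choice $t'=t-\tau$ gives $2^{t/\tau}\sfw_t\le S_t/2$. Hence $S_t\le2M\sfw_0+S_t/2$, and so
\[
\sfw_t\le4M\,2^{-t/\tau}\,\sfw_0 .
\]
This is the claimed bound. The laws with finite first moment form a complete space for $\W$, and the nonlinear semigroup is a strict contraction on it for large $t$. Banach's fixed point theorem gives the statement on the invariant law.
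\end{proof}

\end{document}
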